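\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Which Lebesgue, KKM, and Hex theorems\\ are true?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The theorems of Lebesgue and Knaster--Kuratowski--Mazurkiewicz, and
their extensions by Karasev and by Barali\'c and \v{Z}ivaljevi\'c,
say that every cover of an $n$-polytope with multiplicity at most $k$
has a member which meets a `large' collection of facets. We determine
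how far statements of this form can be classified. For $k=n\geq 3$
the true ones are characterized by a single homology class. In general
they can be recognized by an algorithm if and only if $k\leq 2$ or
$n\leq 2k-3$. In all other cases, starting with $n=4$ and $k=3$, the
unsolvability of any given Diophantine equation is equivalent to a
Lebesgue theorem on an $n$-colorable simple polytope. We also prove a
sharp inequality, valid for all simple polytopes and all
multiplicities, which contains both the KKM theorem and McMullen's
upper bound inequalities. For $k\leq n/2$ we deduce that a member
meeting $n+2$ facets is unavoidable if and only if $g_k>0$.
\end{abstract}

\section{Introduction}

Covering dimension is usually computed with the help of a polytope,
whose facets provide a combinatorial way of saying that a set is
large. Call a finite cover by closed sets a {\em $k$-cover} if no
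point belongs to more than $k$ of its members. The two prototypes are
the following.

\begin{theorem}{\em (Lebesgue)}\label{thm:Lebesgue}
Every $n$-cover of the $n$-cube has a member which meets two opposite
facets.
\end{theorem}

\begin{theorem}{\em (KKM)}\label{thm:KKM}
Every $n$-cover of the $n$-simplex has a member which meets all
facets.
\end{theorem}

Karasev derived both results from cup-length estimates on toric
varieties and found a common generalization.

\begin{theorem}{\em \cite{Karasev}}\label{thm:Karasev}
Every $n$-cover of a simple $n$-polytope has a member which meets at
least $n+1$ facets.
\end{theorem}

Barali\'c and \v{Z}ivaljevi\'c \cite{BZ} replaced toric varieties by
quasitoric manifolds and obtained colorful forms of
Theorems~\ref{thm:Lebesgue} and \ref{thm:KKM}, and of Gale's Hex
theorem \cite{Gale}. For example, if the facets of a simple
$n$-polytope are properly colored by $n$ colors, then every $n$-cover
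has a member which meets two facets of one color. Their guiding
question \cite[Section~2]{BZ} was which polytopes, and which notions
of largeness, support a theorem of this kind.

\medskip
We study this question for all polytopes, all multiplicities $k$, and
all notions of largeness expressed by incidences with facets. The main
result is the `Threshold theorem' (Theorem~\ref{thm:threshold}):
\begin{center}
{\em the true statements can be recognized by an algorithm\\
if and only if $k\leq 2$ or $n\leq 2k-3$.}
\end{center}
In the classical case $k=n\geq 3$ the `Homological Lebesgue theorem'
(Theorem~\ref{thm:homological}) lists them explicitly. Beyond the
threshold the `Diophantine Lebesgue theorem'
(Theorem~\ref{thm:diophantine}) encodes Hilbert's tenth problem. It
uses only the colorable polytopes of \cite{BZ} and only largeness in
Lebesgue's sense of meeting two opposite facets. Consequently no method
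with effectively checkable certificates, cohomological or otherwise,
proves all true Lebesgue theorems about $3$-covers of $4$-polytopes.

\medskip
General theorems do survive beyond the threshold. The `Quantitative
KKM theorem' (Theorem~\ref{thm:quantitative}) bounds the $h$-vector of
a simple polytope in terms of any $k$-cover. Its companion,
Theorem~\ref{thm:g}, shows that for $k\leq n/2$ the number $n+1$ in
Karasev's theorem can be improved exactly when the $k$-th generalized
lower bound inequality is strict.

\medskip
The use of Whitehead products to encode Diophantine equations is due to
\v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner
\cite{CKMVW}, who proved that extendability of maps is undecidable.
Their equations are stored in the topology of the domain. Our domain is
a ball, so both the equations and the unknowns have to be produced by
incidences with facets. The decidable half of the threshold theorem
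rests on an algorithm of Filakovsk\'y and Vok\v{r}\'inek \cite{FV}.
Musin \cite{Musin} used higher homotopy groups to obtain KKM lemmas for
covers prescribed on the boundary. An undecidability result about a
different covering problem, the recognition of nerves of good covers,
is in \cite{TT}.

\section{Overview and preliminaries}

The plan is to replace a $k$-cover by a map into a $(k-2)$-connected
complex of dimension $k-1$. Such a complex is homotopy equivalent to a
wedge of $(k-1)$-spheres. Its homotopy groups depend linearly on the
spheres until Whitehead products appear, in dimension $2k-3$. This is
the dimension of the boundary of a $(2k-2)$-polytope, which explains
the threshold. Standard facts of algebraic topology can be found in
\cite{Hatcher}.

\subsection{Rules and large sets}

Let $P$ be a convex $n$-polytope with facets $F_1,\ldots,F_m$. For
$X\subset P$ put
\[
V(X)=\{v\in[m]\mid X\cap F_v\neq\emptyset\},\qquad
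I(X)=\{v\in[m]\mid X\subset F_v\}.
\]
Let $K$ be the nerve of the facets. It is homotopy equivalent to
$\partial P$. If $P$ is simple, it is the boundary complex of the dual
polytope $P^*$. A simple polytope is {\em $n$-colorable} if its facets
can be colored by $n$ colors so that facets of equal color are
disjoint.

\begin{definition}
A {\em rule} on $P$ is a simplicial complex $L$ with
$K\subset L\subset 2^{[m]}$. A set $X\subset P$ is {\em small} if
$V(X)\in L$, and {\em large} otherwise. We write $\Leb(P,L,k)$ for the
statement that every $k$-cover of $P$ has a large member.
\end{definition}

The condition $K\subset L$ only says that points are small. The
statement depends on $P$ through its face lattice, so it is described
by finite data. A rule is {\em of Lebesgue type} if certain pairs of
disjoint facets are declared {\em opposite}, and a set is large exactly
when it meets two opposite facets.

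Asking for a large {\em connected component} of a member, as in
\cite{BZ}, gives an equivalent statement. Indeed, a small set has a
small open neighborhood, and a component of a compact set has
arbitrarily close relatively clopen neighborhoods. Hence a closed set
with small components is a finite disjoint union of small closed sets.

\begin{definition}
A {\em presentation} of $L$ is a convex polytope $Q$ with faces
$C_1,\ldots,C_m$ (possibly equal to $Q$) such that $S\in L$ if and only
if $C_S=\bigcap_{v\in S}C_v$ is non-empty. Here $C_\emptyset=Q$. A map
from $P$ or $\partial P$ to $Q$ is {\em admissible} if it sends each
$F_v$ into $C_v$.
\end{definition}

\begin{example}\label{exam:presentations}{\em
Every rule has a presentation. Let $Q$ be the simplex whose vertices
are the maximal faces of $L$, and let $C_v$ be spanned by those which
contain $v$. A rule presented by a cube is of Lebesgue type, because
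pairwise intersecting faces of a cube have a common point.}
\end{example}

\subsection{Covers and maps to skeleta}

The passage between covers and maps goes back to Alexandrov. We need a
version which keeps track of facets. It uses Lebesgue's lemma: for
finitely many closed subsets of a compact metric space there is
$\delta>0$ such that those met by any one set of diameter less than
$\delta$ have a common point.

\begin{lemma}\label{lemma:pullback}
Let $Y$ be a compact polyhedron of dimension at most $k-1$ with closed
subsets $Y_1,\ldots,Y_m$. If there is a map $\gamma:P\to Y$ with
$\gamma(F_v)\subset Y_v$ for all $v$, then $P$ has a $k$-cover in which
every member $X$ satisfies $\bigcap_{v\in V(X)}Y_v\neq\emptyset$.
\end{lemma}

\textit{Proof.} The closed barycentric stars of the vertices of a fine
triangulation form a $k$-cover of $Y$ by sets of diameter less than
$\delta$. Take their preimages. \hfill $\square$

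\begin{lemma}\label{lemma:nerve}
Let $N$ be the nerve of a $k$-cover $\{X_j\}$ of $P$, so that
$\dim N\leq k-1$. For a simplex $\tau$ of $N$ put
$V_\tau=\bigcap_{j\in\tau}V(X_j)$. Then there are a triangulation $T$
of $P$ and a simplicial map $\mu:T\to N$ such that
$I(\sigma)\subset V_{\mu(\sigma)}$ for every simplex $\sigma$ of $T$.
\end{lemma}

\textit{Proof.} Take $T$ fine, and for each vertex $w$ choose $\mu(w)$
with $w\in X_{\mu(w)}$. This map is simplicial by Lebesgue's lemma. If
$\sigma\subset F_v$, then $w\in X_{\mu(w)}\cap F_v$ for every vertex
$w$ of $\sigma$. \hfill $\square$

\medskip
We write $C^{(d)}$ for the $d$-skeleton of a polyhedral complex $C$.
If $C$ is a non-empty convex polytope, then $C^{(d)}$ is
$(d-1)$-connected.

\begin{proposition}\label{prop:maps}
For any presentation of $L$, the statement $\Leb(P,L,k)$ is false if
and only if there is an admissible map $P\to Q^{(k-1)}$.
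\end{proposition}

\textit{Proof.} Such a map gives a $k$-cover by small sets, by
Lemma~\ref{lemma:pullback}. Conversely, apply Lemma~\ref{lemma:nerve}
to a $k$-cover by small sets. The faces $C_{V_\tau}$ are non-empty and
increase with $\tau$. Since $\dim N\leq k-1$, induction on simplices
gives a map $\psi:N\to Q^{(k-1)}$ with
$\psi(\tau)\subset C_{V_\tau}^{(k-1)}$. The composition $\psi\circ\mu$
is admissible. \hfill $\square$

\section{Homological Lebesgue theorem}

We begin with the multiplicity considered in \cite{Karasev, BZ}. The
`if' part below is the classical degree argument. The converse says
that it accounts for every true statement.

\begin{theorem}{\em (Homological Lebesgue theorem)}
\label{thm:homological}
Let $L$ be a rule on a convex $n$-polytope $P$, where $n\geq 3$. Then
$\Leb(P,L,n)$ is true if and only if the map
$H_{n-1}(K;\Z)\to H_{n-1}(L;\Z)$ is non-zero.
\end{theorem}

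\textit{Proof.} Choose a presentation and put $D=\bigcup_v C_v$. The
covers $\{F_v\}$ of $\partial P$ and $\{C_v\}$ of $D$ have convex
intersections, and their nerves are $K$ and $L$. By naturality of the
nerve theorem, every admissible map $f:\partial P\to D$ induces the
same map in homology as the inclusion $K\subset L$.

Suppose that $\Leb(P,L,n)$ is false, and let $f$ be the restriction of
an admissible map $P\to Q^{(n-1)}$. The class
$f_*[\partial P]\in H_{n-1}(D^{(n-1)})$ dies in $H_{n-1}(Q^{(n-1)})$.
The map between these groups is an inclusion of groups of cycles, so
the class is zero.

Conversely, suppose that $H_{n-1}(K)\to H_{n-1}(L)$ is zero. Induction
on faces gives an admissible map $f:\partial P\to D^{(n-1)}$. The cycle
$f_*[\partial P]$ bounds in $D$, so it equals $\sum_v\partial c_v$,
where $c_v$ is a cellular $n$-chain of $C_v$. Since $n\geq 3$, the
Hurewicz theorem represents $-\partial c_v$ by a sphere in
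$C_v^{(n-1)}$. Add this sphere to $f$ in the interior of $F_v$, for
each $v$. The new map is admissible and null-homologous in $Q^{(n-1)}$.
By the Hurewicz theorem again it extends over $P$, and
Proposition~\ref{prop:maps} applies. \hfill $\square$

\begin{remark}{\em
In Theorem~\ref{thm:Karasev} and in the colorful Lebesgue theorem of
\cite{BZ} we have $\dim L=n-1$, so the condition holds. Now let a
simple polytope be properly colored with exactly $n+1$ colors, and call
a set large if it meets facets of all colors. The coloring is a
homotopy equivalence $L\to\partial\Delta^n$. Thus for $n\geq 3$ the
conclusion of the colorful KKM theorem of \cite{BZ} holds if and only
if the coloring $K\to\partial\Delta^n$ has non-zero degree.}
\end{remark}

\section{Diophantine Lebesgue theorem}

Throughout this section $d\geq 2$, $k=d+1$ and $n=2d$.

\subsection{Partial matrices}

A {\em partial matrix} has entries in $\Z\cup\{*\}$. A pair $(A,B)$ of
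partial matrices is {\em solvable} if the stars can be replaced by
integers, independently of each other, so that $AB=0$.

\begin{lemma}\label{lemma:matrices}
From a polynomial equation with integer coefficients one can compute a
pair $(A,B)$ which is solvable if and only if the equation has an
integer solution.
\end{lemma}

\textit{Proof.} By introducing new variables, replace the equation by a
system of equations $z_i=1$, $z_i=z_j$, $z_i+z_j=z_l$ and $z_iz_j=z_l$,
with distinct indices in each. Let $e_0,e_1,e_2,\ldots$ be basis
vectors, one for each variable $z_i$ and an additional one $e_0$. The
columns of $A$ are
\[
e_i,\qquad a_i=z_ie_i,\qquad b_i=e_0-e_i\qquad(i\geq 1),
\]
together with a column $c=ue_0-e_j$, with its own unknown $u$, for each
equation $z_iz_j=z_l$. Every unknown occupies a single entry of $A$,
which we mark by a star.

A column of $B$ prescribes a linear relation among the columns of $A$,
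with some coefficients left free. We take the following relations.
\[
\begin{array}{ll}
z_i=1: & a_i-e_i=0,\\
z_i=z_j: & a_i-a_j+{*}\,b_i+{*}\,b_j=0,\\
z_i+z_j=z_l: & a_i+a_j-a_l+{*}\,b_i+{*}\,b_j+{*}\,b_l=0,\\
z_iz_j=z_l: & c+e_j-a_i+{*}\,b_i=0,\qquad
              a_j-a_l+{*}\,c+{*}\,b_l=0.
\end{array}
\]
The first relation says that $z_i=1$. In the others the coordinates
with positive index determine the stars. The coordinate with index $0$
then reads, in order, $z_i-z_j=0$, $z_i+z_j-z_l=0$, $u-z_i=0$ and
$z_ju-z_l=0$. \hfill $\square$

\medskip
Fix a pair $(A,B)$. Let $E'$ index the rows of $A$, let $E''$ index the
columns of $B$, and put $E=E'\sqcup E''$. Write $x_{pa}=A_{ap}$ for
$a\in E'$ and $x_{pb}=B_{pb}$ for $b\in E''$, where $1\leq p\leq s$. A
solution is a family of integers $y_{pe}$, equal to $x_{pe}$ whenever
$x_{pe}\neq *$, such that
\begin{equation}\label{eqn:bilinear}
\sum_{p=1}^s y_{pa}\,y_{pb}=0\qquad
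\mbox{for all } a\in E',\ b\in E''.
\end{equation}

\subsection{Linked tubes}

Let $Q$ be the cube $\prod_{e\in E}[0,1]^{d+1}$. Let $Q_e$ be its face
on which all factors except the $e$-th vanish, and put
$W_e=\partial Q_e$. These are $d$-spheres in $Q^{(d)}$, any two of
which meet only at $0$. We orient them.

Let $D^d=[-1,1]^d$, and choose disjoint small cubes $D_e$, $e\in E$, in
its interior. The sphere
\[
\partial(D^d\times D^d)=
(D^d\times\partial D^d)\cup(\partial D^d\times D^d)
\]
contains the disjoint {\em tubes} $D_a\times\partial D^d$ for $a\in E'$
and $\partial D^d\times D_b$ for $b\in E''$. Let $M$ be the oriented
connected sum of $s$ copies of this sphere, formed along balls which
miss the tubes. Thus $M$ is a PL $(2d-1)$-sphere with disjoint tubes
$U_{pe}$. Each tube has a projection
$\pi_{pe}:U_{pe}\to D_e\cong D^d$ and a core
$c_{pe}=\pi_{pe}^{-1}(0)$. For $a\in E'$ and $b\in E''$ the linking
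number of $c_{pa}$ and $c_{qb}$ is $0$ if $p\neq q$. If $p=q$ it is
$\pm1$, with a sign independent of $p$.

Call a map $f:M\to Q^{(d)}$ {\em tubular} if it equals $0$ outside the
interiors of the tubes and sends $U_{pe}$ into $W_e$. Its {\em degrees}
$y_{pe}$ are the degrees of its restrictions
$(D^d,\partial D^d)\to(W_e,0)$ to cross-sections of the tubes.

\begin{proposition}\label{prop:tubes}
Let $f$ be a tubular map.
\begin{enumerate}
\item[{\em (a)}] If $f$ is null-homotopic in $Q^{(d)}$, then its
degrees satisfy {\em (\ref{eqn:bilinear})}.
\item[{\em (b)}] If its degrees satisfy {\em (\ref{eqn:bilinear})} and
$f$ factors through $\pi_{pe}$ on each tube, then $f$ is null-homotopic
in $Q^{(d)}$.
\end{enumerate}
\end{proposition}

\textit{Proof.} (a) Extend $f$ to a map $\gamma$ from a $2d$-ball to
$Q^{(d)}$. Choose points $w_a\in W_a$ and $w_b\in W_b$ in open
$d$-cells. These cells are open in $Q^{(d)}$, so a small perturbation
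over them makes $\gamma$ and $f$ transverse to both points. The map $f$
stays tubular with the same degrees. Now $\gamma^{-1}(w_a)$ and
$\gamma^{-1}(w_b)$ are disjoint compact oriented $d$-manifolds in the
ball. Hence their boundaries $f^{-1}(w_a)$ and $f^{-1}(w_b)$ have
linking number zero. For $e\in\{a,b\}$ the cycle $f^{-1}(w_e)$ is
homologous inside $\bigcup_pU_{pe}$ to $\sum_py_{pe}c_{pe}$. So this
linking number is $\pm\sum_py_{pa}y_{pb}$.

(b) Let $\iota_e\in\pi_d(Q^{(d)})$ be the class of $W_e$. On the $p$-th
copy of $\partial(D^d\times D^d)$ the map is, by the definition of the
Whitehead product, a representative of
$[\sum_ay_{pa}\iota_a,\sum_by_{pb}\iota_b]$. The connected sums are
formed where the map is constant, and $Q^{(d)}$ is simply connected, so
these classes add. The Whitehead product is bilinear because $d\geq2$.
Therefore
\[
[f]=\sum_{a\in E',\,b\in E''}
\Big(\sum_py_{pa}y_{pb}\Big)[\iota_a,\iota_b]=0.
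\]
\hfill $\square$

\subsection{The polytope and its opposite facets}

It remains to force a map to be tubular, with some degrees prescribed
and the others free, by declaring facets opposite. Define a PL
{\em reference map} $\varphi:M\to Q$ to be $0$ outside the tubes and
$\varphi_{pe}\circ\pi_{pe}$ on $U_{pe}$, where $\varphi_{pe}$ is chosen
as follows.
\begin{itemize}
\item If $x_{pe}\in\Z$, then
$\varphi_{pe}:(D^d,\partial D^d)\to(W_e,0)$ has degree $x_{pe}$.
\item If $x_{pe}=*$, then $\varphi_{pe}$ sends $\frac12D^d$ to the
center of $Q_e$, sends $\partial D^d$ to $0$, and takes values in the
segment between these two points.
\end{itemize}

Identify $M$ with $\partial\Delta^n$ by a PL homeomorphism. An iterated
barycentric subdivision of $\partial\Delta^n$ is the boundary complex
of a simplicial polytope, since it arises by stellar subdivisions. Its
vertices are properly colored by the dimensions of the simplices
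subdivided in the last step. The dual polytope $P$ is therefore simple
and $n$-colorable, and $\partial P$ is identified with $M$ so that the
facets become the barycentric stars of the vertices. We subdivide so
often that each coordinate of $\varphi$ varies by less than $1/3$ on
each facet.

Declare two facets {\em opposite} if some coordinate of $\varphi$ takes
the value $0$ on one of them and the value $1$ on the other. Opposite
facets are disjoint, so this is a rule $L$ of Lebesgue type. It is
presented by the cube $Q$. The face $C_v$ is given by the equations
$\xi=\varepsilon$, for all coordinates $\xi$ and all
$\varepsilon\in\{0,1\}$ such that $\xi\circ\varphi$ takes the value
$\varepsilon$ somewhere on $F_v$. All maps above can be chosen rational
and found by finite searches, so $(P,L)$ is computable from $(A,B)$.

\begin{theorem}{\em (Diophantine Lebesgue theorem)}
\label{thm:diophantine}
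Let $k\geq 3$ and $n=2k-2$. From a polynomial equation with integer
coefficients one can compute an $n$-colorable simple $n$-polytope $P$,
with a list of pairs of opposite facets, such that the following are
equivalent.
\begin{enumerate}
\item[{\em (1)}] The equation has no integer solution.
\item[{\em (2)}] Every $k$-cover of $P$ has a member which meets two
opposite facets.
\end{enumerate}
\end{theorem}

\textit{Proof.} Take $(A,B)$ from Lemma~\ref{lemma:matrices} and
construct $(P,L)$ as above. By Proposition~\ref{prop:maps} we must show
that $(A,B)$ is solvable if and only if some admissible map
$f:\partial P\to Q^{(d)}$ is null-homotopic.

Let $f$ be such a map. Every coordinate of $\varphi(x)$ which equals
$0$ or $1$ has the same value at $f(x)$. In other words, $f(x)$ lies in
the smallest face of $Q$ containing $\varphi(x)$. Since
$Q_e\cap Q^{(d)}=W_e$, the map $f$ is tubular. If $x_{pe}\in\Z$, the
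linear homotopy from $f$ to $\varphi$ on $U_{pe}$ stays in $W_e$ and is
constant on $\partial U_{pe}$. Hence $y_{pe}=x_{pe}$. By
Proposition~\ref{prop:tubes}(a) the degrees of $f$ solve $(A,B)$.

\medskip
Conversely, let $(y_{pe})$ be a solution. Choose a continuous function
$[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on
$[\frac23,1]$. Applied to each coordinate, it gives a map
$\Theta:Q\to Q$ which preserves every face. Outside the tubes with
$x_{pe}=*$ put $f=\Theta\circ\varphi$. A linear homotopy shows that
this keeps the prescribed degrees. On a tube with $x_{pe}=*$ put
$f=f_{pe}\circ\pi_{pe}$, where $f_{pe}:D^d\to W_e$ has degree $y_{pe}$
and equals $0$ outside $\frac12D^d$. By
Proposition~\ref{prop:tubes}(b) the map $f$ is null-homotopic.

For every coordinate $\xi$ and every $x\in\partial P$ we have
\[
\xi(\varphi(x))<\tfrac13\ \Rightarrow\ \xi(f(x))=0,\qquad
\xi(\varphi(x))>\tfrac23\ \Rightarrow\ \xi(f(x))=1.
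\]
This is clear where $f=\Theta\circ\varphi$. On a starred tube no
coordinate of $\varphi$ exceeds $\frac12$, and a coordinate of $f$ is
non-zero only where the same coordinate of $\varphi$ equals $\frac12$.
Since $\xi\circ\varphi$ varies by less than $\frac13$ on a facet, $f$
is admissible. \hfill $\square$

\section{Threshold theorem}

We now show that the dimension in Theorem~\ref{thm:diophantine} is the
least possible.

\begin{proposition}\label{prop:two}
The statement $\Leb(P,L,2)$ is false if and only if some chordal graph
on $[m]$ contains the $1$-skeleton of $K$ and has all its cliques in
$L$.
\end{proposition}

\textit{Proof.} Chordal graphs are the intersection graphs of subtrees
of a tree \cite{Gavril}, and pairwise intersecting subtrees have a
common vertex. An admissible map $P\to Q^{(1)}$ lifts to the universal
cover of $Q^{(1)}$. The smallest subtree containing the image of $F_v$
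projects into $C_v$, so the intersection graph of these subtrees is as
required. Conversely, represent such a graph by subtrees $Y_v$ of a
finite tree $Y$. For each face $G$ of $P$ the intersection
$\bigcap_{v\in I(G)}Y_v$ is a non-empty tree. Induction on faces gives
a map $P\to Y$ sending $F_v$ into $Y_v$, and
Lemma~\ref{lemma:pullback} applies. \hfill $\square$

\medskip
For larger $k$ we use the following result. A pair of diagrams over a
category $\mathcal I$ is {\em cellular} if the larger one arises from
the smaller by attaching cells $\Delta^q\times\mathcal I(-,i)$ along
their boundaries.

\begin{theorem}{\em \cite[Theorem~1.1]{FV}}\label{thm:FV}
There is an algorithm whose input is a cellular pair
$(\mathcal X,\mathcal X_0)$ and a map $\mathcal X_0\to\mathcal Y$ of
finite diagrams of finite simplicial sets, where all spaces of
$\mathcal Y$ are $c$-connected, $c\geq 1$, and $\dim\mathcal X\leq 2c$.
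It computes the (possibly empty) set of homotopy classes of extensions
from $\mathcal X$ to a fibrant replacement of $\mathcal Y$.
\end{theorem}

Applied directly, this would miss the threshold by one. A suspension
closes the gap.

\begin{proposition}\label{prop:stable}
If $k\geq3$ and $n\leq 2k-3$, then $\Leb(P,L,k)$ is decidable.
\end{proposition}

\textit{Proof.} Present $L$ as in Example~\ref{exam:presentations}. For
a non-empty face $G$ of $P$, including $P$ itself, put
$Y_G=C_{I(G)}^{(k-1)}$. These complexes are $(k-2)$-connected and
increase with $G$. By Proposition~\ref{prop:maps} we must decide
whether there is a map $\gamma:P\to Y_P$ with $\gamma(G)\subset Y_G$
for all $G$.

Let $\Sigma$ denote unreduced suspension. We claim that $\gamma$ exists
if and only if there is a map $\Gamma:P\times[0,1]\to\Sigma Y_P$ which
sends $P\times\{0\}$ and $P\times\{1\}$ to the two poles, and each
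$G\times[0,1]$ into $\Sigma Y_G$. One direction is obtained by
suspending $\gamma$.

For the other, let $Z_G$ be the space of paths from pole to pole in
$\Sigma Y_G$. It contains $Y_G$ as the set of meridians. By the
Freudenthal theorem the pair $(Z_G,Y_G)$ is $(2k-3)$-connected. View
$\Gamma$ as a map $P\to Z_P$ sending each $G$ into $Z_G$, and treat the
faces in order of increasing dimension. Suppose that $\partial G$ is
already mapped into $Y_G$. Since $\dim G\leq 2k-3$, the map on $G$
deforms into $Y_G$ inside $Z_G$, relative to $\partial G$. The homotopy
extension property extends this deformation over each larger face $G'$
inside $Z_{G'}$. At the end we obtain $\gamma$, which proves the claim.

Consider the diagrams over the face poset of $P$ given by
\[
\mathcal X(G)=G\times[0,1],\qquad
\mathcal X_0(G)=G\times\{0,1\},\qquad
\mathcal Y(G)=\Sigma Y_G,
\]
triangulated by means of the barycentric subdivisions of $P$ and $Q$.
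The pair is cellular, because every simplex occurs over a unique
smallest face. The spaces $\Sigma Y_G$ are $(k-1)$-connected, and
$\dim\mathcal X=n+1\leq2(k-1)$. If singular complexes are used as the
fibrant replacement, the extensions in Theorem~\ref{thm:FV} are exactly
the maps $\Gamma$. So their existence is decidable. \hfill $\square$

\begin{theorem}{\em (Threshold theorem)}\label{thm:threshold}
Fix $n,k\geq1$. An algorithm which decides $\Leb(P,L,k)$ for all
$n$-polytopes $P$ and all rules $L$ exists if and only if $k\leq2$ or
$n\leq2k-3$. In all other cases the problem is undecidable already for
$n$-colorable simple polytopes and rules of Lebesgue type.
\end{theorem}

\textit{Proof.} Since $P$ is connected, $\Leb(P,L,1)$ is equivalent to
$[m]\notin L$. The other decidable cases are
Propositions~\ref{prop:two} and \ref{prop:stable}.

Solvability of Diophantine equations is undecidable
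\cite{Matiyasevich}, so Theorem~\ref{thm:diophantine} settles the case
$k\geq3$, $n=2k-2$. To raise the dimension, pass to $P\times[0,1]$.
Keep the old opposite pairs, give the two new facets a new color, and
let them be opposite to nothing. A $k$-cover of $P$ by small sets gives
one of $P\times[0,1]$ by taking products. The converse follows by
restriction to $P\times\{\frac12\}$. \hfill $\square$

\section{Quantitative KKM theorem}

From now on in this section $P$ is simple, and we measure a set by the
number of facets it meets. Let $(h_0,\ldots,h_n)$ be the $h$-vector of
$K$ and put $g_i=h_i-h_{i-1}$.

Let $R=\R[x_1,\ldots,x_m]$, and for $S\subset[m]$ let
$R_S=R/(x_v: v\notin S)$. The face ring $\R[K]$ is the quotient of $R$
by the monomials whose support is not in $K$. Let
$\theta=(\theta_1,\ldots,\theta_r)$ be generic linear forms, where
$r\leq m$. If $r=n$, then $\dim(\R[K]/(\theta))_i=h_i$
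\cite[Chapter~II]{Stanley}. This quotient has the form of the
cohomology ring of a quasitoric manifold \cite{DJ}. The next
proposition is an algebraic counterpart of the Lyusternik--Schnirelmann
argument of \cite{Karasev, BZ}. It applies to all classes of a given
degree, and it allows $r>n$.

\begin{proposition}\label{prop:local}
Let $\{X_j\}$ be a $k$-cover of $P$, and let $\omega\in R$ be
homogeneous of degree $i\geq k$. If $\omega$ vanishes in
$R_{V(X_j)}/(\theta)$ for every $j$, then it vanishes in
$\R[K]/(\theta)$.
\end{proposition}

\textit{Proof.} For a graded quotient $R'$ of $R$ let
$\mathcal K_p(R')=\Lambda^p\R^r\otimes R'_{i-p}$ be the degree $i$ part
of the Koszul complex of $\theta$, with differential $\partial$. Its
zeroth homology is $(R'/(\theta))_i$. We first note that
\begin{equation}\label{eqn:Koszul}
H_p(\mathcal K(R_S))=0\qquad\mbox{for all $S$ and all }0<p<i.
\end{equation}
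If $|S|\geq r$, the forms are linearly independent in $R_S$, hence a
regular sequence. If $|S|<r$, a change of basis turns them into the
$|S|$ variables and $r-|S|$ zeros. The $p$-th Koszul homology is then
$\Lambda^p\R^{r-|S|}$, which is concentrated in degree $p\neq i$.

Take $N$, $T$ and $\mu$ from Lemma~\ref{lemma:nerve}, and form the
double complexes
\[
\mathcal A^q_p=\bigoplus_{\tau\in N,\ \dim\tau=q}
\mathcal K_p(R_{V_\tau}),\qquad
\mathcal B^q_p=\bigoplus_{\sigma\in T,\ \dim\sigma=q}
\mathcal K_p(R_{I(\sigma)}).
\]
The second differential $\delta$ is the simplicial coboundary combined
with the quotient maps $R_S\to R_{S'}$ for $S'\subset S$. The
polynomial $\omega$ defines a total cocycle in $\mathcal A^0_0$ and one
in $\mathcal B^0_0$. Since $I(\sigma)\subset V_{\mu(\sigma)}$, pullback
along $\mu$ is a map of double complexes. It sends the first cocycle to
the second.

By hypothesis $\omega=\partial\alpha_0$ with
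$\alpha_0\in\mathcal A^0_1$. Inductively, for $1\leq q\leq k-1$ the
element $\delta\alpha_{q-1}\in\mathcal A^q_q$ is a $\partial$-cycle. By
(\ref{eqn:Koszul}) it equals $\partial\alpha_q$ for some
$\alpha_q\in\mathcal A^q_{q+1}$. Finally $\delta\alpha_{k-1}=0$,
because $\dim N\leq k-1$. Thus $\omega$ is the total coboundary of a
signed sum of the $\alpha_q$. Hence it is a total coboundary in
$\mathcal B$ as well.

With respect to $\delta$ the complex $\mathcal B$ splits according to
monomials. A monomial with support $S$ contributes copies of the
cochain complex of the triangulated face $\bigcap_{v\in S}F_v$. This
face is contractible if $S\in K$ and empty otherwise. So the natural
map from $\mathcal K(\R[K])$ to the total complex of $\mathcal B$ is a
quasi-isomorphism. It follows that $\omega=0$ in
$H_0(\mathcal K(\R[K]))$. \hfill $\square$

\begin{theorem}{\em (Quantitative KKM theorem)}
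\label{thm:quantitative}
Let $\{X_j\}$ be a $k$-cover of a simple $n$-polytope, and suppose that
$X_j$ meets at most $m_j$ facets. Then for $k\leq i\leq n$,
\begin{equation}\label{eqn:hg}
h_i\leq\sum_{j:\ m_j>n}\binom{m_j-n+i-1}{i},\qquad
g_i\leq\sum_{j:\ m_j>n+1}\binom{m_j-n+i-2}{i}.
\end{equation}
\end{theorem}

\textit{Proof.} By Proposition~\ref{prop:local},
\[
\dim(\R[K]/(\theta))_i\leq\sum_j\dim(R_{V(X_j)}/(\theta))_i .
\]
The ring $R_S/(\theta)$ is a polynomial ring in $\max(|S|-r,0)$
variables. For $r=n$ the left side is $h_i$. For $r=n+1$ it is the
dimension of the cokernel of a map from a space of dimension $h_{i-1}$
to one of dimension $h_i$, so it is at least $g_i$. \hfill $\square$

\medskip
Since $h_n=1$, the case $i=k=n$ gives Theorem~\ref{thm:Karasev}, and
with it Theorems~\ref{thm:Lebesgue} and \ref{thm:KKM}. The cover with
one member gives McMullen's inequalities $h_i\leq\binom{m-n+i-1}{i}$
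\cite{McMullen}. To show that (\ref{eqn:hg}) is sharp we need a supply
of covers.

\begin{lemma}\label{lemma:subdivision}
Suppose that $P^*$ has a polyhedral subdivision without new vertices,
with maximal cells $\Pi_j$, in which all cells of dimension at most
$n-k$ lie in $\partial P^*$. Then $P$ has a $k$-cover $\{X_j\}$ such
that $V(X_j)$ is contained in the vertex set of $\Pi_j$.
\end{lemma}

\textit{Proof.} Let $Y$ be the order complex of the interior cells, so
that $\dim Y\leq k-1$. For $S\in K$ let $Y_S$ be the subcomplex spanned
by the cells which contain the face $S$ of $P^*$.

Each $Y_S$ is contractible. To see this, let $O$ be the part of
$\mathrm{int}\,P^*$ in a small ball around a relative interior point of
$S$, or all of $\mathrm{int}\,P^*$ if $S=\emptyset$. Consider the cells
$\Pi_j$ which contain $S$. The convex set $O$ is covered by the convex
sets $O\cap\Pi_j$, and $Y_S$ is covered by the cones spanned by its
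cells contained in $\Pi_j$. In both covers an intersection is non-empty
exactly when the corresponding $\Pi_j$ intersect in an interior cell,
and then it is contractible. By the nerve theorem $Y_S\simeq O$.

Induction on faces now gives a map $P\to Y$ which sends each face $G$
into $Y_{I(G)}$. Lemma~\ref{lemma:pullback} yields a $k$-cover in which
each $V(X)$ lies in the vertex set of some $\Pi_j$. Assign such a $j$
to each member, and unite the members with the same $j$. This does not
increase the multiplicity. \hfill $\square$

\begin{example}{\em
Let $P^*$ be a connected sum of cyclic $n$-polytopes with $m_j\geq n+1$
vertices. Lemma~\ref{lemma:subdivision} applies with $k=2$. The numbers
$h_i$ with $0<i<n$ are additive under connected sums, so both
inequalities (\ref{eqn:hg}) are equalities for $2\leq i\leq n/2$.}
\end{example}

\begin{theorem}\label{thm:g}
Let $P$ be a simple $n$-polytope and $1\leq k\leq n/2$. Every $k$-cover
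of $P$ has a member which meets at least $n+2$ facets if and only if
$g_k>0$.
\end{theorem}

\textit{Proof.} If $g_k>0$, the second sum in (\ref{eqn:hg}) with $i=k$
is non-empty. Otherwise $g_k=0$, since $g_k\geq0$ by Stanley's theorem
\cite[Chapter~III]{Stanley}. Murai and Nevo \cite{MN} proved that in
this case $P^*$ has a geometric triangulation all of whose faces of
dimension at most $n-k$ are faces of $P^*$. By
Lemma~\ref{lemma:subdivision} there is a $k$-cover whose members meet
at most $n+1$ facets each. \hfill $\square$

\begin{remark}{\em
For $3\leq k\leq n/2$ this is a complete classification for one rule
inside the undecidable range. We do not know whether $\Leb(P,L,k)$ is
decidable for all rules which only count facets.}
\end{remark}

\section{General Hex theorem}

We finish with a variant of the Voronoi--Hex game of \cite{BZ}. A
{\em board} is the partition of a polytope $P$ into the closed Voronoi
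cells of a finite set. There are $k$ players, who color cells with
their own colors. All have the same goal, to build a connected
monochromatic set which is large for a rule $L$. A coloring of all
cells is {\em drawn} if it contains no such set. As usual in Hex
theorems, we consider all colorings, regardless of the order of moves.

\begin{theorem}{\em (General Hex theorem)}\label{thm:Hex}
No board has a drawn coloring with $k$ colors if and only if
$\Leb(P,L,k)$ is true.
\end{theorem}

\textit{Proof.} The monochromatic components of a drawn coloring form a
$k$-cover by small sets. Conversely, apply Lemma~\ref{lemma:nerve} to a
$k$-cover by small sets. For a simplex $\tau$ of $N$ let $O_\tau$ be
the preimage under $\mu$ of the open star of its barycenter in the
barycentric subdivision of $N$. If $O_\tau$ meets $F_v$, then
$\tau\subset\mu(\sigma)$ for some simplex $\sigma\subset F_v$, so
$v\in V_\tau$. Thus the sets $O_\tau$ form an open cover by small sets,
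and those with equal $\dim\tau$ are disjoint.

On a sufficiently fine board each cell lies in some $O_\tau$. Give it
the color $1+\dim\tau$. A connected monochromatic set then lies in a
single $O_\tau$, so the coloring is drawn. \hfill $\square$

\medskip
For $n$ players in dimension $n\geq3$ the games without draws are
therefore listed by Theorem~\ref{thm:homological}. For three players in
dimension four no algorithm recognizes them. The same phenomenon limits
what can be proved.

\begin{corollary}
Let $\mathsf T$ be a consistent, recursively axiomatized extension of
{\em ZFC}. There is a $4$-colorable simple $4$-polytope, with a list of
pairs of opposite facets, for which the following statement is true but
not provable in $\mathsf T$: every $3$-cover has a member which meets
two opposite facets.
\end{corollary}

\textit{Proof.} Consider the statements produced by
Theorem~\ref{thm:diophantine} with $k=3$. A false one is refuted in ZFC
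by an integer solution of its equation, so $\mathsf T$ does not prove
it. If $\mathsf T$ proved all true ones, a parallel search through
proofs and integer solutions would decide Hilbert's tenth problem.
\hfill $\square$

\end{document}
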